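\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathsf V}
\newcommand{\E}{\mathsf E}
\newcommand{\Ht}{\mathsf H^2}
\newcommand{\PSL}{\mathsf{PSL}(2,\R)}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\Ge}{\Gamma_0^{\mathfrak e}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Tame}{\mathsf{Tame}}
\newcommand{\Proper}{\mathsf{Proper}}

\begin{document}

\title[Proper affine deformations by descent]{Proper affine deformations of the one-holed torus by descent}
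\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margulis spacetimes are quotients of Minkowski $3$-space by free groups of isometries. Charette, Drumm and Goldman showed that when the associated hyperbolic surface is a one-holed torus, the spacetime is assembled from two crooked ideal triangles. We give a short proof using only $2\times2$ matrices. An affine deformation assigns a weight to each edge of an ideal triangulation. We flip edges of negative weight, and properness forces this process to stop. Funnels and cusps are treated together, and no properness criterion is quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a nonabelian free group $\Gamma$ acts properly by isometries on Minkowski $3$-space $\E$, the quotient is called a \emph{Margulis spacetime}. The linear part $\Gamma_0$ of $\Gamma$ uniformizes a hyperbolic surface $\Sigma$, and $\Gamma$ is an \emph{affine deformation} of $\Gamma_0$. Our aim is a short proof of the classification of these spacetimes when $\Sigma$ is a one-holed torus.

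Each ideal triangulation of such a surface determines three linear coordinates on the space of affine deformations. We call them \emph{weights}. The deformations with three positive weights form a \emph{tile}, and those with two positive weights and one zero weight form its three \emph{edges}.

\begin{thm*}[Charette--Drumm--Goldman \cite{CDG}]
Let $\Sigma$ be a complete hyperbolic one-holed torus, with a funnel or a cusp. An affine deformation acts properly if and only if it, or its negative, lies in a tile or an edge. It then has a fundamental domain which is bounded by four disjoint crooked planes and is the union of two crooked ideal triangles.
\end{thm*}

Margulis \cite{Mar} found the first proper examples, and Drumm \cite{Dru} introduced crooked planes to build fundamental domains. The hard part of the theorem is that the tiles and edges account for \emph{all} proper deformations. The argument of \cite{CDG} starts from Margulis's Opposite Sign Lemma, shows by trace identities and induction that the tiles fill a convex set, and compares the boundary of this set with that of the set of proper deformations. Gu\'eritaud \cite{Gue} describes the cone of lengthening deformations of the torus by means of Markoff maps.

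Danciger, Gu\'eritaud and Kassel \cite{DGK} obtained crooked fundamental domains for every convex cocompact $\Sigma$. They use the properness criterion of Goldman--Labourie--Margulis \cite{GLM}, the topology of the arc complex, and a local analysis and length estimates for strip deformations. Their extension to surfaces with cusps has been announced; see \cite{Choi}.

The proof below works with one deformation at a time, and finds its tile by the rule: \emph{while some weight is negative, flip that edge.} View the deformation as a derivative $g\mapsto\dot g$ of matrices, and define the \emph{height} of $g$ as $\dot g_{21}/g_{21}$. Each flip produces a new involution. If the flipped weight is negative, the height of this involution is below a weighted average of two earlier heights, so the heights stay bounded above. But, up to a fixed factor, the new involutions are longer and longer products of two positive matrices, and properness forces the heights of such products to tend to $+\infty$. Hence the process stops.

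The boundary of the deformation space plays no part in this argument, nor do laminations, the arc complex or the criterion of \cite{GLM}. The case of the Opposite Sign Lemma that we need comes out of the same estimate. Disjointness of the tiles and convexity of their union are corollaries. We also prove the converse implication in full, so that no theorem about affine actions is assumed.

Many ingredients are borrowed. The triangles, their centers, the flips and the tiles come from \cite{CDG}. The weights are the widths of infinitesimal strip deformations. The treatment of crooked planes by Killing fields, and the use of components along geodesics, follow \cite{DGK,DGK2}. Both \cite{CDG} and \cite{DGK} show in their own settings that adjacent tiles lie on opposite sides of their common edge. Cocycles are read as derivatives as in Goldman--Margulis \cite{GM}, and the height is a logarithmic derivative of a lambda length in the sense of Penner \cite{Pen}. Triples of involutions with fixed product were used by J\o rgensen \cite{Jor}. The descent imitates the reduction of binary quadratic forms to an obtuse superbase \cite{Con} and Weeks's flip algorithm \cite{Wee}. The growth estimate combines Birkhoff's contraction \cite{Bir}, Margulis's idea of approximate additivity \cite{Mar}, and the Cartan decomposition, used as in \cite{Ben,Kob}. Our contribution is the descent on heights and the proof that it terminates.

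Section~\ref{sec:notation} fixes notation, and \S\ref{sec:tori} describes ideal triangles and their flips. Weights and heights are introduced in \S\ref{sec:weights}. Section~\ref{sec:crooked} builds the fundamental domains for tiles and edges. The last section, \S\ref{sec:proper}, shows that there are no other proper deformations; this part is independent of \S\ref{sec:crooked}.

\section{Notation and terminology}\label{sec:notation}

\subsection{Minkowski space}
Let $\V$ be the space of traceless real $2\times2$ matrices, with the Lorentzian quadratic form $-\det$, and let $\E$ be $\V$ regarded as an affine space. The group $\PSL$ acts on $\V$ by conjugation, as $\SO(2,1)^0$. It also acts on the upper halfplane $\Ht$, and $\V$ is the space of Killing fields of $\Ht$.

Ideal points of $\Ht$ are lines in $\R^2$, with $\xi\leftrightarrow(\xi,1)$ and $\infty\leftrightarrow(1,0)$. \emph{Halfplanes} are closed and contain their ideal points. We use one letter for an element of $\PSL$ and a matrix representing it. The Euclidean norm on matrix entries is denoted by $\|\cdot\|$.

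\subsection{Affine deformations}
An \emph{affine deformation} of a subgroup of $\PSL$ is an action on $\E$ of the form
\[ g\cdot p=gpg^{-1}+u(g), \]
where $u$ is a $\V$-valued cocycle. Cohomologous cocycles give actions conjugate by a translation, and $u$ and $-u$ give actions conjugate by $p\mapsto-p$. Put $\dot g:=u(g)g$. Then
\begin{equation}\label{eq:dot}
(gh)^{\textstyle\cdot}=\dot gh+g\dot h,
\qquad\qquad
g\cdot p=q\iff\dot g=qg-gp.
\end{equation}

\subsection{Components along geodesics}
For $v\in\V$ and distinct ideal points $a,b$, put
\[ v[a,b]:=\frac{\det(a,vb)}{\det(a,b)}. \]
Up to a constant factor, this is the component of the field $v$ along the geodesic $ab$. It is linear in $v$ and invariant under the action of $\PSL$ on $(v,a,b)$. For $\xi\in\R$,
\begin{equation}\label{eq:affine}
v[\infty,\xi]=v_{21}\xi+v_{22}
\end{equation}
is an \emph{affine function of $\xi$}. Moving $(a,b)$ to $(\infty,0)$ shows that:
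\begin{itemize}
\item $v[b,a]=-v[a,b]$;
\item if $vb=\mu b$, then $v[a,b]=\mu$;
\item if $v$ generates rotations about a point of $ab$, then $v[a,b]=0$.
\end{itemize}

Let $\hh$ be a halfplane bounded by a geodesic $e$, and let $t\in e$. The \emph{transverse field into $\hh$ at $t$} is the element $w\in\V$, with eigenvalues $\pm1$, which translates into $\hh$ along the perpendicular to $e$ at $t$.

\begin{lemma}\label{lem:cross}
Let $I$ be the ideal arc of $\hh$, and $I^*$ the closure of the complementary arc. Then $(a,b)\mapsto w[a,b]$ extends to a continuous function $I^*\times I\to[0,\infty]$, which vanishes only when $a,b$ are the two endpoints of $e$.
\end{lemma}

\begin{proof}
We may take $I=[0,\infty]$ and $t=\sqrt{-1}$, so that $w=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Write $a=(a_1,-a_2)$ and $b=(b_1,b_2)$ with $a_i,b_i\ge0$. Then
\[ w[a,b]=\frac{a_1b_1+a_2b_2}{a_1b_2+a_2b_1}, \]
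and the numerator and denominator never vanish together.
\end{proof}

\subsection{The Margulis invariant}
If $g$ is hyperbolic, with repelling and attracting fixed points $g^-,g^+$, its \emph{Margulis invariant} is
\[ \alpha(g):=(g\cdot p-p)[g^-,g^+]. \]
This does not depend on $p\in\E$. Hence it is invariant under conjugation, and $\alpha(g^n)=|n|\,\alpha(g)$ for $n\neq0$. If the matrix $g$ has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, then diagonalizing $g$ gives
\begin{equation}\label{eq:trace}
\tr\dot g=(\lambda-\lambda^{-1})\,\alpha(g).
\end{equation}

\section{Hyperbolic one-holed tori}\label{sec:tori}

From now on $\Gamma_0\subset\PSL$ uniformizes a one-holed torus $\Sigma$, whose end may be a funnel or a cusp. This section recalls the ideal triangles attached to $\Gamma_0$ and writes their flips in terms of positive matrices.

\subsection{Pointed ideal triangles}
Choose free generators $A,B$ of $\Gamma_0$ corresponding to simple closed geodesics which meet once. Their axes cross. The half-turn $\iota_0$ about the crossing point inverts $A$ and $B$, so $\iota_2:=A\iota_0$ and $\iota_1:=\iota_0B$ are also half-turns. The \emph{Coxeter extension}
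\[ \Ge:=\langle\iota_0\rangle*\langle\iota_1\rangle*\langle\iota_2\rangle \]
contains $\Gamma_0$ with index two.

The square of $\iota_0\iota_1\iota_2$ is $BAB^{-1}A^{-1}$, which is hyperbolic or parabolic. So $\iota_0\iota_1\iota_2$ fixes an ideal point $n$. If there are two such points, choose either. Half-turns fix no ideal point, so $n$, $\iota_2n$, $\iota_1\iota_2n$ span an ideal triangle. Each $\iota_i$ exchanges the endpoints of one side, and is therefore centered on that side.

\begin{defn*}
A \emph{pointed ideal triangle} is an ideal triangle $\Delta$ with a point $t_i$ on each side $e_i$, such that the half-turns $\iota_i$ about these points generate $\Ge$.
\end{defn*}

For any such triangle, two of the three products $\iota_2\iota_0$, $\iota_0\iota_1$, $\iota_1\iota_2$ generate $\Gamma_0$, and hence generate it freely. The three products form the \emph{superbasis} of $\Delta$.

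\subsection{Flips}\label{sec:flips}
The ideal quadrilateral $\Delta\cup\iota_i\Delta$ is symmetric about $t_i$. Its other diagonal also passes through $t_i$, and cuts it into two pointed ideal triangles exchanged by $\iota_i$. Passing from $\Delta$ to either of these is the \emph{flip} at $e_i$.

By a \emph{triangle} we shall mean one obtained from the triangle constructed above by flips and elements of $\Ge$. Modulo $\Ge$, triangles and flips are the vertices and edges of the tree of superbases used in \cite{CDG}.

Call a triangle \emph{upright} if one vertex is $\infty$. Its \emph{base} is the opposite side. We write it as $(L,M,R)$, where $L,M,R$ are the half-turns on the left side, the base and the right side. Put
\[ l:=L\infty,\qquad m:=M\infty,\qquad r:=R\infty. \]
The finite vertices are $l$ and $r$, and $l<m<r$. The flip at the base introduces the diagonal $\infty m$ and two upright triangles, the left and right \emph{children}
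\[ (L,\,MRM,\,M)\qquad\text{and}\qquad(M,\,MLM,\,R). \]
The product $J:=RML$ fixes $\infty$, and it is the same for the parent and both children. Moreover
\begin{equation}\label{eq:word}
MJ=(RJ)(LJ).
\end{equation}

\begin{lemma}\label{lem:positive}
Translate an upright triangle horizontally so that $L(r)=0$. Then $LJ$ and $RJ$ are free generators of $\Gamma_0$, represented by matrices with positive entries.
\end{lemma}

\begin{proof}
The pair $(LJ,RJ)=(LRML,\,ML)$ is conjugate by $L$ to $(RM,\,LM)$, so it freely generates $\Gamma_0$.

Note that $0=L(r)<l$. The map $L$ sends $[0,\infty]$ to the arc running from $r$ through $\infty$ to $l$, and $M$ sends this arc to $[l,r]$. Next $R$ sends $[l,r]$ into $(r,\infty]$, which $L$ sends to $(0,l]$. Thus $ML$ and $LRML$ both map $[0,\infty]$ into $(0,\infty)$, so each has four nonzero entries of one sign.
\end{proof}

\section{Weights and tiles}\label{sec:weights}

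We now attach three numbers to a triangle and an affine deformation, and determine how their signs behave under a flip.

\subsection{The center and the weights}
Let $\Delta$ be a triangle. Let $\hh_i$ be the halfplane beyond $e_i$, and $w_i$ the transverse field into $\hh_i$ at $t_i$.

\begin{lemma}\label{lem:center}
Every affine deformation of $\Gamma_0$ extends to $\Ge$. For the extension, there are a unique point $O\in\E$ and unique real numbers $x_0,x_1,x_2$ such that $\iota_i$ fixes
\[ p_i:=O+x_iw_i\qquad(i=0,1,2). \]
The numbers $x_i$ are linear coordinates on $H^1(\Gamma_0,\V)$.
\end{lemma}

\begin{proof}
Begin with an affine deformation of $\Ge$. The affine involution $\iota_i$ fixes a line, whose direction is the field of rotations about $t_i$. This field and $w_i$ span the kernel of the component along $e_i$. So the condition on $O$ for one index $i$ says that $O$ lies in a certain plane parallel to this kernel, and then $x_i$ is determined. The three planes meet in exactly one point, because the components along the three sides are linearly independent: for the vertices $\infty,0,1$ they are $v_{22}$, $v_{21}+v_{22}$ and $v_{11}+v_{12}$.

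Conversely, any $O$ and $x_i$ determine three affine involutions, hence an affine deformation of the free product $\Ge$. So the $x_i$ identify $H^1(\Ge,\V)$ with $\R^3$. Restriction to $H^1(\Gamma_0,\V)$ is injective, since if $\Gamma_0$ fixes a point then $\Ge$ fixes the midpoint of its orbit. As $\Gamma_0$ is free of rank two and fixes no nonzero vector, $\dim H^1(\Gamma_0,\V)=6-3=3$. Thus restriction is bijective.
\end{proof}

We call $O$ the \emph{center} of $\Delta$ and $x_i$ the \emph{weight} of $e_i$. For $g\in\Ge$, the triangle $g\Delta$ has center $g\cdot O$ and the same weights. Note that $\iota_i\cdot O=O+2x_iw_i$.

Let $g=\iota_j\iota_i$ with $i\ne j$. It takes $O+2x_iw_i$ to $O+2x_jw_j$, and its axis enters $\Delta$ at $t_i$ and leaves at $t_j$. By Lemma~\ref{lem:cross},
\begin{equation}\label{eq:alpha}
\alpha(\iota_j\iota_i)=2x_i\,w_i[g^+,g^-]+2x_j\,w_j[g^-,g^+]
\end{equation}
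is a combination of $x_i$ and $x_j$ with \emph{positive coefficients}.

\subsection{Tiles and edges}
\begin{defn*}
The \emph{tile} of $\Delta$ is the subset of $H^1(\Gamma_0,\V)$ where all three weights are positive. An \emph{edge} is a subset where one weight is zero and the other two are positive. The union of all tiles and edges is denoted by $\Tame$.
\end{defn*}

These are the tiles and edges of \cite{CDG}. There $\iota_i$ is required to fix a point $O+q_i$, with $q_i$ in an open quadrant, or with $q_i=0$ for one index in the case of an edge. That quadrant is $\{xw_i+y\tau_i : |y|<x\}$, where $\tau_i$ is the unit timelike direction of the line fixed by $\iota_i$, and the coordinate $y$ has no effect on the involution. The \emph{corners}, where two weights vanish, are not part of $\Tame$. At a corner some $\iota_j\iota_i$ fixes $O$, so the action is not proper.

\subsection{Heights}
\begin{defn*}
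If $g\infty\ne\infty$, the \emph{height} of $g$ is $\eta(g):=\dot g_{21}/g_{21}$.
\end{defn*}

Let $X\in\Ge$ be a half-turn with $X\infty=\xi$, so that $X_{11}=-X_{22}=\xi X_{21}$. If $X$ fixes $p\in\E$, then $\dot X=pX-Xp$ by \eqref{eq:dot}. Its lower left entry gives
\begin{equation}\label{eq:height}
\eta(X)=2(p_{21}\xi+p_{22})=2\,p[\infty,\xi].
\end{equation}
We \emph{plot} $X$ at the point $\big(\xi,\eta(X)\big)$ of the plane.

\begin{lemma}\label{lem:flip}
Let $(L,M,R)$ be an upright triangle. Let $x$ be the weight of its base, and $x'$ the weight of the diagonal $\infty m$ in its children. Then $x$ and $-x'$ both have the sign of the vertical displacement of $M$ above the line through $L$ and $R$ in the plot.
\end{lemma}

\begin{proof}
Let $O$ be the center of the triangle. A transverse field has zero component along its own side. So by \eqref{eq:affine} and \eqref{eq:height}, the line through $L$ and $R$ is the graph of $\xi\mapsto2\,O[\infty,\xi]$. The half-turn $M$ fixes $O+xw$, where $w$ is the outward transverse field on the base. Hence its displacement above this line is $2x\,w[\infty,m]$. Now $w[\infty,m]>0$ by Lemma~\ref{lem:cross}, which proves the claim about $x$.

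The children have centers $O'$ and $M\cdot O'=O'+2x'w'$, where the transverse field $w'$ points from the left child into the right one. By the previous paragraph, these centers give the line through $L,M$ and the line through $M,R$. So the displacement of $R$ above the line through $L,M$ is $4x'w'[\infty,r]$, and again $w'[\infty,r]>0$. Since $l<m<r$, this displacement and that of $M$ above the line through $L,R$ have opposite signs, or both vanish.
\end{proof}

Any side of a triangle can be made its base by a conjugation. In particular, \emph{a flip reverses the sign of the flipped weight}.

\section{Crooked ideal triangles}\label{sec:crooked}

This section shows that deformations in $\Tame$ are proper. The construction is Drumm's \cite{Dru}, and disjointness of crooked planes is studied in general in \cite{BCDG}. Here both disjointness and completeness follow from one inequality.

\subsection{Crooked halfspaces}
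The \emph{sink} of a nonzero $v\in\V$ is its center of rotation if $v$ is elliptic, its ideal zero if $v$ is parabolic, and its attracting ideal zero if $v$ is hyperbolic. Every point of $\Ht\cup\partial\Ht$ counts as a sink of $v=0$. By the listed properties of components,
\begin{equation}\label{eq:sink}
v[a,b]\ge0\quad\text{if $v$ has a sink on the geodesic $ab$ or at $b$.}
\end{equation}

\begin{defn*}
The closed \emph{crooked halfspace} over a halfplane $\hh$, with vertex $p\in\E$, is
\[ \HH(\hh,p):=\{z\in\E : z-p\text{ has a sink in }\hh\}. \]
\end{defn*}

Its boundary is the \emph{crooked plane} formed by those $z$ for which $z-p$ has a sink in the closure of the geodesic $e$ bounding $\hh$. Sinks on $e$ give the stem, and sinks at its endpoints give the two wings. This is the description of Drumm's crooked planes used in \cite{DGK}. We write $\HH^\circ$ for the interior of $\HH$. Its complement is the closed crooked halfspace with the same vertex over the opposite halfplane.

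\subsection{Disjointness}
Fix a triangle $\Delta$ with weights $x_0\ge0$ and $x_1,x_2>0$, and put $\HH_i:=\HH(\hh_i,p_i)$. The quadrilateral $Q:=\Delta\cup\iota_0\Delta$ has sides $e_1,e_2,\iota_0e_1,\iota_0e_2$. To these we attach the crooked halfspaces
\[ \HH_1,\quad\HH_2,\quad\iota_0\cdot\HH_1,\quad\iota_0\cdot\HH_2. \]

\begin{lemma}\label{lem:gap}
There is $c>0$ with the following property. If $\HH(\hh,p)$ and $\HH(\hh',p')$ are attached to distinct sides of $Q$, then
\[ (p'-p)[a,b]\ge c \]
for all distinct ideal points $a\in\hh$ and $b\in\hh'$.
\end{lemma}

\begin{proof}
Let $x,x'>0$ be the weights of the two sides and $w,w'$ their outward transverse fields. Then $p'-p$ equals $x'w'-xw$, with an extra term $\pm2x_0w_0$ if $e_0$ separates the sides. This extra term points toward $\hh'$. So Lemma~\ref{lem:cross} gives
\[ (p'-p)[a,b]\ge x'w'[a,b]+xw[b,a]. \]
The right side is a continuous function from a product of two compact arcs to $[0,\infty]$. It has no zero, since $\{a,b\}$ cannot be the pair of endpoints of both sides. Hence it has a positive lower bound.
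\end{proof}

\begin{lemma}\label{lem:disjoint}
The four crooked halfspaces attached to $Q$ are pairwise disjoint. Moreover $\HH_1\cup\HH_2$ is disjoint from $\HH_0^\circ$, and from $\HH_0$ if $x_0>0$.
\end{lemma}

\begin{proof}
Suppose $z\in\HH(\hh,p)\cap\HH(\hh',p')$. Let $y\in\hh$ and $y'\in\hh'$ be sinks of $z-p$ and $z-p'$.

If $y\ne y'$, let $ab$ be the geodesic through them, directed from $y$ to $y'$. Then $a\in\hh$ and $b\in\hh'$, because the two halfplanes have disjoint interiors. By \eqref{eq:sink},
\[ (p-p')[a,b]=(z-p')[a,b]+(z-p)[b,a]\ge0, \]
contrary to Lemma~\ref{lem:gap}.

If $y=y'$, this point is ideal, and is an eigenline of $p'-p$, with eigenvalue $\mu$ say. For ideal points $a\in\hh$ and $b\in\hh'$ other than $y$, we have $(p'-p)[a,y]=\mu$ and $(p'-p)[y,b]=-\mu$. This again contradicts Lemma~\ref{lem:gap}.

If $x_0>0$, Lemma~\ref{lem:gap} and the argument above apply equally to the sides of $\Delta$. Finally, let $x_0=0$ and $z\in\HH_0^\circ\cap\HH_i$, with $i=1$ or $2$. Then $y$ is not in the closure of $e_0$, so $y\ne y'$ and $ab\ne e_i$. Thus $(p_i-p_0)[a,b]=x_iw_i[a,b]>0$, giving the same contradiction.
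\end{proof}

The complement $\TT$ of $\HH_0^\circ\cup\HH_1^\circ\cup\HH_2^\circ$ is a \emph{crooked ideal triangle}. If $x_0>0$ it is \emph{nondegenerate}, meaning that the closed halfspaces are disjoint. The complement $\PP$ of the interiors of the four halfspaces attached to $Q$ is a \emph{crooked ideal quadrilateral}. The involution $\iota_0$ exchanges the two sides of $\partial\HH_0$, so Lemma~\ref{lem:disjoint} shows that
\[ \PP=\TT\cup\iota_0\cdot\TT, \]
with the two pieces on opposite sides of $\partial\HH_0$.

\subsection{Fundamental domains}
\begin{prop}\label{prop:domain}
The affine action of $\Gamma_0$ is proper, with fundamental domain $\PP$.
\end{prop}

\begin{proof}
Put $A=\iota_2\iota_0$ and $B=\iota_0\iota_1$, and relabel the four halfspaces as
\[ \HH_A=\HH_2,\quad\HH_{A^{-1}}=\iota_0\cdot\HH_2,\quad\HH_B=\iota_0\cdot\HH_1,\quad\HH_{B^{-1}}=\HH_1. \]
Each $X\in\{A^{\pm1},B^{\pm1}\}$ maps the complement of $\HH^\circ_{X^{-1}}$ onto $\HH_X$, taking vertex to vertex. For a reduced word $g=X_1\cdots X_k$, put $\HH_g:=X_1\cdots X_{k-1}\cdot\HH_{X_k}$. By Lemma~\ref{lem:disjoint}, $\HH_g$ is the union of $g\cdot\PP$ and the three halfspaces $\HH_{gY}$ with $Y\ne X_k^{-1}$. It follows that the translates of $\PP$ have disjoint interiors. It also follows that, for each $k$, the sets $g\cdot\PP$ with $|g|<k$ and $\HH_g$ with $|g|=k$ cover $\E$.

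It remains to show that $\HH_g$ leaves every compact set as $|g|\to\infty$. Conjugate so that $\sqrt{-1}$ is interior to $Q$. Write $\HH_{X_1\cdots X_j}=\HH(\hh^j,p^j)$, so that $\hh^1\supset\dots\supset\hh^k$. Given $z\in\HH_g$, let $ab$ be the geodesic directed from $\sqrt{-1}$ toward a sink of $z-p^k$ in $\hh^k$. Then $a\notin\hh^1$ and $b\in\hh^k$. Lemma~\ref{lem:gap}, transported to the quadrilateral $X_1\cdots X_jQ$, gives $(p^{j+1}-p^j)[a,b]\ge c$ for $1\le j<k$. Also $(z-p^k)[a,b]\ge0$ by \eqref{eq:sink}. As $ab$ passes through $\sqrt{-1}$, the lines $a,b$ are orthogonal in $\R^2$. Hence
\[ \|z-p^1\|\ge(z-p^1)[a,b]\ge(k-1)c, \]
where $p^1$ is one of four fixed points. So every compact set meets only finitely many translates of $\PP$ and is covered by them.
\end{proof}

\section{Proper affine deformations}\label{sec:proper}

We first show that properness makes heights grow along products of positive matrices. The theorem follows by comparing this growth with Lemma~\ref{lem:flip}.

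\subsection{Growth of heights}
\begin{lemma}\label{lem:return}
Each $g\in\Gamma_0$ maps some point of the closed ball of radius $2\|\dot g\|/\|g\|$ about $0\in\E$ into that ball.
\end{lemma}

\begin{proof}
Write $g=kDk'$ with $k,k'\in\SO(2)$ and $D=\operatorname{diag}(\lambda,\lambda^{-1})$, where $\lambda\ge1$. Put $Y=k^{-1}\dot gk'^{-1}$. Since $YD^{-1}$ is traceless, $Y_{22}=-\lambda^{-2}Y_{11}$. Therefore $Y=qD-Dp$, where
\[
q=\frac1\lambda\begin{bmatrix}Y_{11}&0\\Y_{21}&-Y_{11}\end{bmatrix},
\qquad
p=-\frac1\lambda\begin{bmatrix}0&Y_{12}\\0&0\end{bmatrix}.
\]
By \eqref{eq:dot}, $g$ maps $k'^{-1}pk'$ to $kqk^{-1}$. Both points have norm at most $\sqrt2\,\|\dot g\|/\lambda\le2\|\dot g\|/\|g\|$.
\end{proof}

\begin{prop}\label{prop:growth}
Suppose the action is proper, and let $A,B$ be free generators of $\Gamma_0$ with positive entries. Then $\alpha(A)$ and $\alpha(B)$ are nonzero and have the same sign $\varepsilon$. Moreover $\varepsilon\,\eta(W)\to+\infty$ as the length of a positive word $W$ in $A,B$ tends to infinity.
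\end{prop}

\begin{proof}
Put $\delta_{ij}(W)=\dot W_{ij}/W_{ij}$, so that $\eta=\delta_{21}$. For $X\in\{A,B\}$, let $K$ be the largest of the numbers $|\delta_{ij}(X)|$, and $\theta$ the larger of the numbers $1/(X_{11}X_{22})$. Then $\theta<1$, since $X_{11}X_{22}=1+X_{12}X_{21}$.

\emph{The four numbers $\delta_{ij}(W)$ stay close together.} Fix a column $j$. By \eqref{eq:dot},
\begin{equation}\label{eq:average}
\delta_{ij}(XW)=\sum_{k=1}^2 s_{ik}\big(\delta_{ik}(X)+\delta_{kj}(W)\big),
\qquad s_{ik}=\frac{X_{ik}W_{kj}}{(XW)_{ij}}.
\end{equation}
Here $s_{ik}>0$ and $s_{i1}+s_{i2}=1$. Also
\[ 0<s_{11}-s_{21}=\frac{W_{1j}W_{2j}}{(XW)_{1j}(XW)_{2j}}\le\theta. \]
So $d=|\delta_{1j}-\delta_{2j}|$ satisfies $d(XW)\le\theta\,d(W)+2K$, and by induction $d\le2K/(1-\theta)$. Transposing gives the same bound along rows. Thus every $\delta_{ij}(W)$ is within $C:=4K/(1-\theta)$ of $\eta(W)$.

\emph{The heights diverge.} It follows that $\|\dot W\|\le\big(|\eta(W)|+C\big)\|W\|$. Distinct words are distinct elements of $\Gamma_0$, so Lemma~\ref{lem:return} and properness imply that $|\eta(W)|\to\infty$.

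\emph{Their sign is eventually constant.} Choose $N$ so that $|\eta(W)|>K+C$ whenever $W$ has length at least $N$; call such words \emph{long}. By \eqref{eq:average} and its transpose, attaching a letter at either end of a word changes $\eta$ by at most $K+C$. So if $W,W'$ are long, both $\eta(W)$ and $\eta(W')$ have the sign of $\eta(WW')$. Let $\varepsilon$ be this common sign.

Finally, $\tr\dot W/\tr W$ is a weighted average of $\delta_{11}(W)$ and $\delta_{22}(W)$, so it has sign $\varepsilon$ when $W$ is long. By \eqref{eq:trace}, so do $\alpha(A^N)=N\alpha(A)$ and $\alpha(B^N)=N\alpha(B)$.
\end{proof}

\begin{cor}\label{cor:sign}
For a proper deformation, the invariants $\alpha(\iota_j\iota_i)$, for all triangles and all $i\ne j$, are nonzero and have the same sign.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:positive} and Proposition~\ref{prop:growth}, $\alpha(RM)$ and $\alpha(ML)$ are nonzero of the same sign for any upright triangle. Any side can serve as the base, so the three invariants of one triangle have a common sign. A flip at the base retains $\alpha(RM)$ and $\alpha(ML)$ among the three invariants, so the sign is the same for all triangles.
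\end{proof}

\subsection{Geometric tameness}
Let $\Proper\subset H^1(\Gamma_0,\V)$ consist of the proper deformations for which this sign is positive. By Corollary~\ref{cor:sign}, the set of all proper deformations is $\Proper\cup-\Proper$.

\begin{thm}\label{thm:main}
$\Tame=\Proper$. Every deformation in this set has a fundamental domain which is a crooked ideal quadrilateral with four disjoint faces, and is the union of two crooked ideal triangles. For a deformation in a tile, these triangles are nondegenerate, and each is a fundamental domain for the Coxeter extension.
\end{thm}

\begin{proof}
Section~\ref{sec:crooked} and \eqref{eq:alpha} show that $\Tame\subset\Proper$ and provide the fundamental domains.

Consider a deformation in $\Proper$. By \eqref{eq:alpha}, each triangle has at most one weight which is not positive. So it suffices to find a triangle with no negative weight. Suppose there is none.

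Conjugate some triangle to an upright position $(L_0,M_0,R_0)$ in which the base has negative weight and $L_0(r_0)=0$. Suppose $(L_k,M_k,R_k)$ has been chosen with base of negative weight, and flip its base. The new diagonal has positive weight by Lemma~\ref{lem:flip}, so one of the other two sides of the left child has negative weight. One of these sides is the base of the left child, and $M_k$ carries the other to the base of the right child. Thus some child has a base of negative weight. Take it as $(L_{k+1},M_{k+1},R_{k+1})$.

By Lemma~\ref{lem:flip}, $M_k$ is plotted below the segment joining $L_k$ to $R_k$. The next pair $(L_{k+1},R_{k+1})$ is either $(L_k,M_k)$ or $(M_k,R_k)$. By induction,
\begin{equation}\label{eq:bounded}
\eta(M_k)\le\max\big\{\eta(L_0),\eta(R_0)\big\}
\qquad\text{and}\qquad l_0<m_k<r_0.
\end{equation}

The product $J=R_kM_kL_k$ does not depend on $k$. By \eqref{eq:word}, the elements $M_kJ$ are positive words in $L_0J$ and $R_0J$, of strictly increasing length. Lemma~\ref{lem:positive} and Proposition~\ref{prop:growth} therefore give
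\[ \eta(M_kJ)\longrightarrow+\infty. \]
But $J_{21}=0$, so \eqref{eq:dot} gives
\[ \eta(M_kJ)=\eta(M_k)+\frac{\dot J_{11}-m_k\dot J_{21}}{J_{11}}, \]
which is bounded above by \eqref{eq:bounded}. This contradiction completes the proof.
\end{proof}

\subsection{The tiling}
The remaining features of the picture in \cite{CDG} follow at once.

\begin{cor}
The cone $\Proper$ is convex. Tiles of distinct superbases are disjoint, and each edge borders exactly two tiles, which differ by a flip.
\end{cor}

\begin{proof}
The descent used only the positivity of the invariants $\alpha(\iota_j\iota_i)$ and the divergence $\eta(W)\to+\infty$. Since $\alpha$ and $\eta$ are linear in the cocycle, both properties pass to positive combinations of elements of $\Proper$. Such combinations therefore lie in $\Tame=\Proper$.

Now fix a deformation in $\Proper$ and a triangle with no negative weight. Perform a sequence of flips, none of which undoes the preceding one. After the first flip the new diagonal has weight at most zero, so the other two weights are positive by \eqref{eq:alpha}. The second flip thus occurs at a positive weight and creates a negative one, and the same holds for every later flip. So we reach another triangle with no negative weight exactly when we make a single flip at a side of weight zero.
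\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} Y.~Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs}, Ann. of Math. \textbf{144} (1996), 315--347.

\bibitem{Bir} G.~Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{BCDG} J.-P.~Burelle, V.~Charette, T.~Drumm and W.~Goldman, \emph{Crooked halfspaces}, Enseign. Math. \textbf{60} (2014), 43--78.

\bibitem{CDG} V.~Charette, T.~Drumm and W.~Goldman, \emph{Proper affine deformations of the one-holed torus}, Transform. Groups \textbf{21} (2016), 953--1002. Our comparisons refer to the preprint, arXiv:1501.04535.

\bibitem{Choi} S.~Choi, \emph{The stability of Margulis space-times with parabolic holonomy elements}, arXiv:2606.11694.

\bibitem{Con} J.~H.~Conway, \emph{The sensual (quadratic) form}, Carus Math. Monogr. 26, Math. Assoc. America, 1997.

\bibitem{DGK2} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1--56.

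\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Margulis spacetimes via the arc complex}, Invent. Math. \textbf{204} (2016), 133--193.

\bibitem{Dru} T.~Drumm, \emph{Fundamental polyhedra for Margulis space-times}, Topology \textbf{31} (1992), 677--683.

\bibitem{GLM} W.~Goldman, F.~Labourie and G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. \textbf{170} (2009), 1051--1083.

\bibitem{GM} W.~Goldman and G.~Margulis, \emph{Flat Lorentz $3$-manifolds and cocompact Fuchsian groups}, Contemp. Math. \textbf{262} (2000), 135--145.

\bibitem{Gue} F.~Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015); arXiv:1506.05654.

\bibitem{Jor} T.~J\o rgensen, \emph{On pairs of once-punctured tori}, in: Kleinian groups and hyperbolic $3$-manifolds, London Math. Soc. Lecture Note Ser. 299, 2003, 183--207.

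\bibitem{Kob} T.~Kobayashi, \emph{Criterion for proper actions on homogeneous spaces of reductive groups}, J. Lie Theory \textbf{6} (1996), 147--163.

\bibitem{Mar} G.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem{Pen} R.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{Wee} J.~Weeks, \emph{Convex hulls and isometries of cusped hyperbolic $3$-manifolds}, Topology Appl. \textbf{52} (1993), 127--149.

\end{thebibliography}

\end{document}
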